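\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathcal]{euscript}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bB}{\mathbb{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cpr}{\mathcal{CP}_R}
\newcommand{\Hfib}{\mathcal{H}^{\mathrm{fib}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\txi}{\widetilde{\xi}}

\begin{document}

\title[Thick fibres and a Leray-Serre spectral sequence]{Thick fibres and a short proof of the Leray-Serre spectral sequence for bundles of coloured posets}
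\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Motivated by Khovanov homology, Everitt and Turner constructed a spectral
sequence for a bundle of coloured posets whose base is finite and specially
admissible. We give a short proof, valid over every base. The chain complex of
the total poset is already the total complex of a bicomplex, and a single chain
homotopy identifies the homology of its columns. No auxiliary resolution,
shuffle map or induction is needed.
\end{abstract}

\maketitle

\section*{Introduction}

Khovanov's cube of resolutions \cite{Kh} is a functor from a Boolean lattice to
modules. Everitt and Turner \cite{ET09} call a poset with a greatest element and
such a functor a coloured poset, and they define a homology that recovers
Khovanov homology in the case of the cube. Resolving only some crossings of a
diagram breaks the cube into a family of smaller cubes. This led them in
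\cite{ET12} to bundles of coloured posets, and to a spectral sequence that
computes the homology of the total poset from that of the fibres.

Their theorem \cite[Theorem 5.1]{ET12} assumes that the base is finite and
satisfies a recursive condition called special admissibility, and they ask
whether it holds more generally. The following, proved as Theorem \ref{thm:main}
in \S\ref{sec:main}, has the same conclusion with neither assumption.

\begin{maintheorem}
For any poset $B$ with a greatest element, and any bundle $\xi\colon B\to\cpr$
with total coloured poset $(E,\cF)$, there is a spectral sequence
\[
E^2_{p,q}=H_p(B,\Hfib_q(\xi))\Longrightarrow H_{p+q}(E,\cF).
\]
\end{maintheorem}

The proof rests on one observation. Let $1_x$ be the greatest element of the
fibre over $x$. An increasing sequence in $E$ that reaches some $1_x$ can
continue only through other elements of this kind, so it has the form
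\[
y_1\le\cdots\le y_q\le 1_{x_1}\le\cdots\le 1_{x_p},
\]
with no $y_i$ at the top of its fibre. The bidegree $(p,q)$ makes the chain
complex of $E$ \emph{itself} a bicomplex. The $x_j$ form a sequence in the base,
and the $y_i$ form a sequence in a thickened copy of the fibre over $x_1$. It
remains only to retract this thick fibre onto the true one.

The argument in \cite{ET12} builds a separate bicomplex, maps it to the complex
of $E$ by a signed sum over lattice paths, and proves that this map is a
quasi-isomorphism by induction on the base. The induction uses two long exact
sequences, each obtained from a further spectral sequence. Hurmuzov \cite{Hu}
follows the same plan for sheaf cohomology, again over a restricted class of
bases. For the ordinary homology of a poset with functor coefficients there is
the classical spectral sequence of a map, due to Gabriel and Zisman
\cite[Appendix II, Theorem 3.6]{GZ}; see also Quillen \cite{Qu78}. Cianci and
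Ottina \cite[\S3]{CO} apply it to Grothendieck constructions, and Chen
\cite[\S3]{Ch} treats fibrations of posets by means of Kan extensions and
Grothendieck's spectral sequence for a composite functor. Coloured poset homology
is instead a relative homology, that of the pair $(P,P\setminus1)$. These general
methods can be adapted to it, so the freedom in the base should not surprise
experts. But they too pass through an auxiliary object, a projective resolution
or a larger bicomplex, which must be shown to compute the homology of $E$. Here
that step disappears.

The retraction is not new. It is the coloured form of Quillen's comparison
between a fibre and a comma category \cite[\S1]{Qu73}, and rests on the homotopy
between comparable poset maps \cite[1.3]{Qu78}, which we write out with the usual
prism operator. Counting the vertices of a simplex that lie in a chosen set is
also a familiar device. The contribution of this note is to count the vertices
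$1_x$. The only result quoted in the proof is the spectral sequence of a first
quadrant bicomplex.

In \S\ref{sec:bundles} we recall the definitions. In \S\ref{sec:bicomplex} we
introduce thick fibres and exhibit the bicomplex, and in \S\ref{sec:homotopy} we
compute the homology of a thick fibre. The theorem follows in \S\ref{sec:main},
which ends with a comparison with \cite{ET12} and an example over a
non-admissible base.

\section{Coloured posets and their bundles}\label{sec:bundles}

The definitions are those of \cite{ET09,ET12}. Fix a commutative ring $R$. A
\emph{coloured poset} $(P,\cF)$ is a poset $P$ with a greatest element $1=1_P$,
together with a covariant functor $\cF$ from $P$ to $R$-modules. A
\emph{morphism} $(f,\tau)\colon(P,\cF)\to(P',\cF')$ consists of a poset map $f$
with $f^{-1}(1_{P'})=\{1_P\}$ and a natural transformation
$\tau\colon\cF\to\cF'\circ f$. The resulting category is $\cpr$.

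For $n\geq0$ let
\[
\cS_n(P,\cF)=\bigoplus_{z_1\le\cdots\le z_n}\cF(z_1),
\]
summed over the \emph{multi-sequences} (repeats allowed) in $P\setminus1$. For
the empty multi-sequence we read $z_1$ as $1$, so $\cS_0(P,\cF)=\cF(1)$. Given
$z\le z_1$ and $\lambda\in\cF(z)$, we write $\lambda z_1\cdots z_n$ for the
element $\cF(z\le z_1)(\lambda)$ of the summand indexed by $z_1\cdots z_n$. With
this convention the differential is
\begin{equation}\label{eq:d}
d(\lambda z_1\cdots z_n)=\sum_{i=1}^n(-1)^{i-1}\lambda z_1\cdots\widehat{z_i}\cdots z_n ,
\end{equation}
and $H_*(P,\cF)$ is the homology of this complex. A morphism induces the chain
map $\lambda z_1\cdots z_n\mapsto\tau_{z_1}(\lambda)f(z_1)\cdots f(z_n)$, where
$\lambda\in\cF(z_1)$. Thus $\cS_q$ and $H_q$ are functors on $\cpr$.

\begin{definition}
Let $B$ be a poset with a greatest element. A \emph{bundle} over $B$ is a functor
$\xi\colon B\to\cpr$. We write $\xi(x)=(E_x,\cF_x)$ for the \emph{fibre} over
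$x$, with greatest element $1_x$, and $\xi(x\le x')=(f_x^{x'},\tau_x^{x'})$. The
composite $\Hfib_q(\xi)=H_q\circ\xi$ is a colouring of $B$.
\end{definition}

Let $E$ be the disjoint union of the fibres and $\pi\colon E\to B$ the
projection. For $y\in E$ and $x\ge\pi(y)$, put $y^x=f_{\pi(y)}^x(y)\in E_x$.

\begin{definition}
For $y\in E$ and $z\in E_x$, declare $y\le z$ when $\pi(y)\le x$ and $y^x\le z$
in $E_x$. Set $\cF(z)=\cF_x(z)$ and
$\cF(y\le z)=\cF_x(y^x\le z)\circ(\tau_{\pi(y)}^x)_y$. The pair $(E,\cF)$ is the
\emph{total coloured poset} of $\xi$.
\end{definition}

The order is transitive, and $\cF$ is a functor, because $\xi$ is a functor, the
$f_x^{x'}$ preserve order and the $\tau_x^{x'}$ are natural. The greatest element
$1_E$ is the top of the fibre over $1_B$. Put
\[
T=\{1_x\mid x\in B\}\subseteq E .
\]
We use three immediate consequences of the definitions.
\begin{enumerate}
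\item[(a)] For $\pi(y)\le x\le x'$ we have $y\le y^x$ and $(y^x)^{x'}=y^{x'}$.
If $y\le z$ and $\pi(z)\le x$, then $y^x\le z^x$.
\item[(b)] For $\pi(y)\le x$ we have $y^x=1_x$ if and only if $y\in T$.
\item[(c)] We have $y\le1_x$ if and only if $\pi(y)\le x$. If $1_x\le z$, then
$z\in T$.
\end{enumerate}
Here (b) is the condition $f^{-1}(1)=\{1\}$ on morphisms, and the second part of
(c) holds because $1_x\le z$ means $1_{\pi(z)}=(1_x)^{\pi(z)}\le z$.

All the morphisms we need are of one simple kind. Let $Q$ and $Q'$ be subposets
of a coloured poset $(P,\cF)$, each with its own greatest element and coloured by
restriction. Call a poset map $g\colon Q\to Q'$ \emph{raising} if
$g^{-1}(1_{Q'})=\{1_Q\}$ and $y\le g(y)$ for all $y\in Q$. As $\cF$ is a functor,
the maps $\cF(y\le g(y))$ make $g$ a morphism of coloured posets, compatibly with
composition, and
\[
g_*(\lambda y_1\cdots y_q)=\lambda\, g(y_1)\cdots g(y_q).
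\]
For instance, $\xi(x\le x')$ is the morphism given by the raising map $f_x^{x'}$
between the subposets $E_x$ and $E_{x'}$ of $E$.

\section{Thick fibres and a bicomplex}\label{sec:bicomplex}

Fix a bundle $\xi$ over $B$ with total coloured poset $(E,\cF)$.

\begin{definition}
The \emph{thick fibre} over $x\in B$ is the subposet
\[
\tE_x=\{y\in E\setminus T\mid \pi(y)\le x\}\cup\{1_x\}
\]
of $E$, coloured by $\cF$. It contains $E_x$ and has greatest element $1_x$.
\end{definition}

For $x\le x'$, let $\tf_x^{x'}\colon\tE_x\to\tE_{x'}$ send $1_x$ to $1_{x'}$ and
fix all other elements. These are raising maps, and they make
$x\mapsto(\tE_x,\cF)$ into a bundle $\txi$ over $B$.

\begin{example}
Let $\cF$ colour the Boolean lattice $E=\bB(X)$ of subsets of $X$, and fix
$A\subseteq X$. Then $E$ is the total poset of a bundle over $\bB(X\setminus A)$
with $\pi(S)=S\setminus A$. The set $T$ consists of the subsets containing $A$.
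The thick fibre over $Y$ consists of $Y\cup A$ and those of its subsets that do
not contain $A$. In the application to Khovanov homology in \cite[\S6]{ET12}, $X$
is the set of crossings of a diagram and $A$ is the set of those left unresolved.
\end{example}

Colour $B$ by the $q$-chains of the thick fibres, and put
\[
\cK_{p,q}=\cS_p(B,\cS_q\circ\txi)=\bigoplus_{x_1\le\cdots\le x_p}\cS_q(\tE_{x_1},\cF).
\]
As always, the $x_j$ lie in $B\setminus1_B$, and $x_1$ is read as $1_B$ when
$p=0$. Let $d^h$ be the differential of $\cS_*(B,\cS_q\circ\txi)$, and let $d^v$
act on each summand by the differential of $\cS_*(\tE_{x_1},\cF)$. These commute,
since the $\tf_x^{x'}$ induce chain maps. So we have a first quadrant bicomplex,
whose total complex $\cT_n=\bigoplus_{p+q=n}\cK_{p,q}$ has differential
$d^v+(-1)^qd^h$.

\begin{proposition}\label{prop:split}
There is an isomorphism of chain complexes $\cT_*\cong\cS_*(E,\cF)$, given by
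\[
(\lambda y_1\cdots y_q)\,x_1\cdots x_p\longmapsto\lambda y_1\cdots y_q1_{x_1}\cdots1_{x_p}.
\]
\end{proposition}

\begin{proof}
By (c), every multi-sequence in $E\setminus1_E$ is uniquely of the form
$y_1\cdots y_q1_{x_1}\cdots1_{x_p}$ with $p,q\ge0$, $y_i\notin T$ and
$x_j\ne1_B$. Again by (c), a word of this form is a multi-sequence exactly when
$x_1\le\cdots\le x_p$ and $y_1\cdots y_q$ is a multi-sequence in
$\tE_{x_1}\setminus1_{x_1}$. The two sides therefore have the same index set. On
both sides the summand is $\cF(y_1)$ if $q>0$ and $\cF(1_{x_1})$ if $q=0$, so the
map is an isomorphism of graded modules.

Now apply \eqref{eq:d} to the right hand side. The entry $y_i$ is omitted with
sign $(-1)^{i-1}$, and these terms make up $d^v$. The entry $1_{x_j}$ is omitted
with sign $(-1)^q(-1)^{j-1}$, and these terms make up $(-1)^qd^h$. Only $j=1$
needs comment. There $d^h$ applies $(\tf_{x_1}^{x_2})_*$, with $x_2=1_B$ if
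$p=1$. This leaves $\lambda y_1\cdots y_q$ unchanged if $q>0$, and applies
$\cF(1_{x_1}\le1_{x_2})$ to $\lambda$ if $q=0$. Omitting $1_{x_1}$ has the same
effect.
\end{proof}

\section{A chain homotopy}\label{sec:homotopy}

We now show that thickening the fibres does not change their homology. The tool
is the prism operator, whose verification we include.

\begin{lemma}\label{lem:prism}
If $(P,\cF)$ is a coloured poset and $g\colon P\to P$ is a raising map, then
$g_*$ is chain homotopic to the identity of $\cS_*(P,\cF)$.
\end{lemma}

\begin{proof}
Write $\bar y=g(y)$ and define
\[
h(\lambda y_1\cdots y_q)=\sum_{i=1}^q(-1)^{i-1}\lambda y_1\cdots y_i\,\bar y_i\cdots\bar y_q .
\]
Each term is indexed by a multi-sequence in $P\setminus1$, as $g$ is raising. We
claim that $dh+hd=g_*-\id$. Both sides vanish for $q=0$, so let $q>0$ and put
$w_i=\lambda y_1\cdots y_i\,\bar y_{i+1}\cdots\bar y_q$.

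In $dh$, omitting $y_i$ or $\bar y_i$ from the $i$-th term contributes
$w_{i-1}-w_i$. These contributions add up to $w_0-w_q$, the value of $g_*-\id$.
Every other term of $dh$ omits from the $i$-th term either $y_k$ with $k<i$, with
sign $(-1)^{i+k}$, or $\bar y_k$ with $k>i$, with sign $(-1)^{i+k-1}$. The terms
of $hd$ are these same terms, obtained by omitting $y_k$ first, with signs
$(-1)^{i+k-1}$ and $(-1)^{i+k}$ respectively. So they cancel.
\end{proof}

\begin{proposition}\label{prop:fibres}
For every $q$, the colourings $\Hfib_q(\txi)$ and $\Hfib_q(\xi)$ of $B$ are
isomorphic.
\end{proposition}

\begin{proof}
Define $r_x\colon\tE_x\to E_x$ by $r_x(y)=y^x$. This is a raising map by (a) and
(b), and so is the inclusion $\iota_x\colon E_x\to\tE_x$. We have
$r_x\iota_x=\id$, while $\iota_xr_x$ induces the identity on homology by Lemma
\ref{lem:prism}. Hence $r_x$ induces an isomorphism
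$H_q(\tE_x,\cF)\to H_q(E_x,\cF_x)$. It is natural in $x$, because the raising
maps $f_x^{x'}r_x$ and $r_{x'}\tf_x^{x'}$ both send $y$ to $y^{x'}$.
\end{proof}

\section{A Leray-Serre spectral sequence over any base}\label{sec:main}

We can now prove the result stated in the introduction.

\begin{theorem}\label{thm:main}
For any poset $B$ with a greatest element, and any bundle $\xi\colon B\to\cpr$
with total coloured poset $(E,\cF)$, there is a first quadrant spectral sequence
\[
E^2_{p,q}=H_p(B,\Hfib_q(\xi))\Longrightarrow H_{p+q}(E,\cF),
\]
whose $r$-th differential has bidegree $(-r,r-1)$.
\end{theorem}

\begin{proof}
Filtering a first quadrant bicomplex $\cK_{*,*}$ by columns gives a spectral
sequence with $E^1_{p,q}=H_q(\cK_{p,*},d^v)$, with $d^1$ induced by $\pm d^h$ and
$d^r$ of bidegree $(-r,r-1)$, converging to the homology of the total complex
\cite[\S5.6]{We}. Apply this to the bicomplex of \S\ref{sec:bicomplex}. The
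abutment is $H_*(E,\cF)$ by Proposition \ref{prop:split}. Homology commutes with
direct sums, so the $q$-th row of the $E^1$-page is the complex
$\cS_*(B,\Hfib_q(\txi))$, up to the sign of its differential. By Proposition
\ref{prop:fibres},
\[
E^2_{p,q}=H_p(B,\Hfib_q(\txi))\cong H_p(B,\Hfib_q(\xi)).\qedhere
\]
\end{proof}

Taking $B$ finite and specially admissible gives the main theorem of \cite{ET12}.

\begin{remark}
From the $E^2$-page on, our spectral sequence is isomorphic to the one in
\cite{ET12}. That one comes from the bicomplex $\cC_p(B,\cS_q\circ\xi)$, where
$\cC_*\subseteq\cS_*$ is the subcomplex of sequences without repeats; multiplying
by $(-1)^{pq+q(q+1)/2}$ converts its signs to ours. The $r_x$ and the inclusion
give maps of bicomplexes
\[
\cK_{p,q}\longrightarrow\cS_p(B,\cS_q\circ\xi)\longleftarrow\cC_p(B,\cS_q\circ\xi).
\]
The first is an isomorphism on $E^1$ by Proposition \ref{prop:fibres}. The second
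is an isomorphism on $E^2$, since $\cC_*\subseteq\cS_*$ is a homotopy equivalence
\cite[\S2]{ET09}. In particular the spectral sequence for Khovanov homology in
\cite[\S6]{ET12} is unchanged.
\end{remark}

\begin{example}
Suppose that $B\setminus1$ has a greatest element $c$. This includes the chains
$1<2<\cdots<n$ with $n\ge3$, which are the non-admissible examples of
\cite[\S3]{ET12}. Sending all of $B\setminus1$ to $c$ defines a raising
retraction of $B$ onto $\{c<1\}$. By Lemma \ref{lem:prism}, for any colouring
$\cG$ the homology $H_*(B,\cG)$ is therefore that of
\[
\cG(1)\xleftarrow{\;\cG(c\le1)\;}\cG(c)\xleftarrow{\;0\;}\cG(c)\xleftarrow{\;\id\;}\cG(c)\xleftarrow{\;0\;}\cdots .
\]
So the spectral sequence of any bundle over $B$ has only the two columns $p=0,1$,
and it reduces to a long exact sequence
\[
\cdots\to H_n(\xi(c))\to H_n(\xi(1))\to H_n(E,\cF)\to H_{n-1}(\xi(c))\to\cdots .
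\]
\end{example}

\end{document}
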